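\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs,array}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\title[The exact threshold for Berge pancyclicity]
{The exact uniformity at which Hamiltonicity forces Berge pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

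\begin{abstract}
For all sufficiently large $r$, we prove that every Hamiltonian $r$-uniform
hypergraph on $n$ vertices is Berge-pancyclic if and only if $n\le4r-5$ or
$n=4r-3$.  When one edge outside the Hamiltonian cycle is available, the
exact range is $n\le4r-2$.  This strengthens a theorem of Shin, which treats
$n\in\{2r+1,2r+2\}$ and uses the extra edge.  It also lowers the degree that
forces a large Hamiltonian bipartite graph on $2n$ vertices to be
bipancyclic from $n/3+4$ on both sides to anything above $n/4+1$ on one
side.  We first show that a Berge cycle of length $L$ whose edges have size
at least $r$ yields every length from $2$ to $L-O((n/r)^2)$.  For the
remaining lengths, a closure argument produces a two-coloring of the
Hamiltonian edges, and both thresholds are obtained by counting its runs.
\end{abstract}

\maketitle

\section{Introduction}

Hypergraphs are finite.  Our positive results allow repeated hyperedges,
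while all our counterexamples are simple and uniform.  For $\ell\ge2$, a
\emph{Berge cycle} of length $\ell$ is a sequence
\[
        C=v_0e_0v_1e_1\cdots v_{\ell-1}e_{\ell-1}v_0
\]
of $\ell$ distinct vertices and $\ell$ distinct hyperedges with
$v_i,v_{i+1}\in e_i$ for all $i\in\Z_\ell$.  Its family of hyperedges is
denoted by $E(C)$.  In a hypergraph on $n$ vertices, a Berge cycle of length
$n$ is called \emph{Hamiltonian}, as is a hypergraph that has one.  The
hypergraph is \emph{Berge-pancyclic} if each of $2,3,\ldots,n$ is the length
of a Berge cycle.

Bondy~\cite{Bondy} proposed that conditions forcing a Hamiltonian cycle
should usually force cycles of all lengths.  For Berge cycles, Kostochka,
Luo and McCourt~\cite{KLM} found the minimum degree that forces
Hamiltonicity.  Bailey, Li and Luo~\cite{BLL} and Bailey, Hollars, Li and
Luo~\cite{BHLL} showed that for large $n$ the same degree forces
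pancyclicity.  The latter authors asked whether, for
$r=\lfloor(n-1)/2\rfloor$, a Hamiltonian Berge cycle and one further
hyperedge already make an $r$-uniform hypergraph Berge-pancyclic.
Shin~\cite{Shin} proved this for all odd $n\ge7$ and all large even $n$.

In terms of incidence graphs, these are questions about \emph{bipancyclic}
bipartite graphs, those with cycles of all even lengths from $4$ to their
order.  Entringer and Schmeichel~\cite{ES} proved that a Hamiltonian
bipartite graph with $2n$ vertices and more than $n^2/2$ edges is
bipancyclic, which settles the range $r>n/2$.  Tian and Zang~\cite{TZ}
reached the same conclusion from minimum degree greater than $2n/5+2$ when
$n\ge60$, and Hu and Sun~\cite{HuSun} from minimum degree at least $n/3+4$.
These two theorems need large degrees on both sides.  Uniformity controls
only one side, since a vertex may lie in just two hyperedges.  The general
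question behind these results is the following.

\begin{problem}\label{prob:threshold}
For which $n$ and $r$ is every Hamiltonian $r$-uniform hypergraph on $n$
vertices Berge-pancyclic?  For which $n$ and $r$ does this hold once there
is a hyperedge outside the Hamiltonian cycle?
\end{problem}

We solve both parts for all large $r$.

\begin{maintheorem}[Exact thresholds]\label{thm:main}
There is a constant $r_0$ with the following property.  Let $n\ge r\ge r_0$
be integers, and let $C$ be a Hamiltonian Berge cycle on $n$ vertices whose
hyperedges have size at least $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\le4r-5$ or $n=4r-3$, then $E(C)$ is Berge-pancyclic.
\item If $n\le4r-2$, then $E(C)\cup\{f\}$ is Berge-pancyclic for every
additional hyperedge $f$ of size at least $r$.
\end{enumerate}
For every other value of $n$, the conclusion of the respective part fails
for some simple $r$-uniform hypergraph.
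\end{maintheorem}

Thus the threshold lies at $n/4$ rather than $n/2$, and for large $n$ the
extra edge in Shin's theorem can be dropped.  An extra edge changes the
answer only when $n=4r-4$ or $n=4r-2$.  Because repeated hyperedges are
allowed, part~(i) also strengthens the above theorem of Hu and Sun for
large~$n$.

\begin{corollary}[One-sided bipancyclicity]\label{cor:bipartite}
For sufficiently large $n$, a Hamiltonian bipartite graph on $2n$ vertices
is bipancyclic if all vertices on one side have degree greater than $n/4+1$.
When $4\mid n$, degree $n/4+1$ does not suffice.
\end{corollary}

The proof separates a bounded band of lengths just below $n$ from all other
lengths.  Below that band, much smaller hyperedges suffice and Hamiltonicity
is not needed.

\begin{theorem}[Lengths below the top band]\label{thm:bulk}
Let $C$ be a Berge cycle of length $L$ in an $n$-vertex hypergraph, and
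suppose that its hyperedges have size at least $r$.  Then $E(C)$ contains a
Berge cycle of every length $\ell$ with
\[
        2\le\ell\le L-10^6\lceil n/r\rceil^2.
\]
\end{theorem}

For $L=n$ this is informative as soon as $r$ exceeds a large multiple of
$\sqrt n$, and that order of magnitude is best possible
(Proposition~\ref{prop:bulk-limits}).  The closest earlier result is due to
Gould, Haxell and Scott~\cite{GHS}: a large graph of linear minimum degree
has cycles of all even lengths up to within a constant of its longest even
cycle.  Their hypothesis again concerns every vertex.

\begin{theorem}[Lengths in the top band]\label{thm:top}
Fix $t\ge2$, let $n$ be sufficiently large in terms of $t$, and let
$r\ge n/4$ be an integer.  Let $C$ be a Hamiltonian Berge cycle on $n$
vertices whose hyperedges have size at least $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E(C)$ contains a Berge cycle of length $n-t$.
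\item If $n\le4r-5$ or $n=4r-3$, then $E(C)$ contains a Berge cycle of
length $n-1$.
\item If $n\le4r-2$ and $f$ is an additional hyperedge of size at least $r$,
then $E(C)\cup\{f\}$ contains a Berge cycle of length $n-1$.
\end{enumerate}
\end{theorem}

The first length to disappear is therefore $n-1$.  The reason is a parity
obstruction, in which the hyperedges have two colors and a cycle must change
color an even number of times.  For a related phenomenon in graphs, see
Zhan's construction~\cite{Zhan} of Hamiltonian graphs with linear minimum
degree in which no cycle omits exactly two vertices.

The steps of the proof are listed in Table~\ref{tab:map}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.14}
\begin{tabular}{@{}P{0.38\linewidth}P{0.54\linewidth}@{}}
\toprule
Step & Method \\
\midrule
Sharpness (Section~\ref{sec:obstruction})
& Parity of color changes. \\
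Below the top band (Section~\ref{sec:bulk})
& Repeated shortening and a chain of $4$-cycles. \\
Structure of a counterexample (Sections~\ref{sec:closure}
and~\ref{sec:hubs})
& A closure operation, directed expansion, and path rotations. \\
The top band (Section~\ref{sec:top})
& Merging cycles and counting monochromatic runs. \\
\bottomrule
\end{tabular}
\caption{Outline of the proof of Theorem~\ref{thm:main}.}
\label{tab:map}
\end{table}

For Theorem~\ref{thm:bulk} we shorten a cycle in steps of size $O(n/r)$ and
fill the gaps by optional detours.  This general plan is familiar from work
on pancyclic graphs; see, for example, Dragani\'c, Munh\'a Correia and
Sudakov~\cite{DMS}.

For Theorem~\ref{thm:top} we add incidences that can afterwards be
eliminated from any cycle close to $C$, in the spirit of the
Bondy--Chv\'atal closure~\cite{BC}.  The elimination uses P\'osa
rotations~\cite{Posa} and ordered blow-ups of short cycles in an auxiliary
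graph on the edges of the Hamiltonian cycle.  The latter device was used by
Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS} to find $2$-factors with a
prescribed number of cycles.  In a counterexample, the closure has two
disjoint sets of about $n/4$ vertices such that each Hamiltonian hyperedge
contains one of them.  This colors $E(C)$ with two colors.  If length $n-1$
is absent, each color must have at least $r-1$ runs of length exactly two,
and that condition gives the exact thresholds.

\section{Incidence-graph preliminaries}\label{sec:prelim}

The \emph{incidence graph} of a hypergraph joins each vertex to the
hyperedges containing it.  We call the members of its two sides
\emph{points} and \emph{blocks}, and from now on the word \emph{edge} refers
to graphs only.  Berge cycles of length $\ell$ correspond to cycles with
$\ell$ points, and hence $2\ell$ edges, in the incidence graph.  We use the
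same letter for both.

The number of edges of a path or cycle $P$ is $\|P\|$.  An \emph{arc} of a
cycle is a subpath of it.  If $x,y$ lie on a path $P$, then $xPy$ is the
subpath traversed from $x$ to $y$.  Once $P$ is directed, $x^-$ and $x^+$
denote the predecessor and successor of $x$.

We use three classical theorems.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
Every graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{theorem}

\begin{theorem}[Bondy--Simonovits~\cite{BS}]\label{thm:BS}
A graph with $N$ vertices and more than $200N^{3/2}$ edges has a cycle with
$2\ell$ edges for every integer $\ell$ with $2\le\ell\le2\sqrt N$.
\end{theorem}

\begin{theorem}[Erd\H os~\cite{Erdos}]\label{thm:erdos}
Fix $\gamma>0$ and positive integers $m,s$, and let $N$ be sufficiently
large.  If $|X_1|,\ldots,|X_m|\le N$, then every subset of
$X_1\times\cdots\times X_m$ of size at least $\gamma N^m$ contains a product
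$Y_1\times\cdots\times Y_m$ with $|Y_1|=\cdots=|Y_m|=s$.
\end{theorem}

\section{The two-color obstruction}\label{sec:obstruction}

A \emph{run} of a cyclic word is a maximal interval on which the word is
constant.  Let $r\ge3$, and let $\chi\colon\Z_n\to\{1,2\}$ be a cyclic word
whose runs have length one or two.  Partition the vertices
$v_0,\ldots,v_{n-1}$ into
\[
 N_i=\{v_j:\chi(j-1)=\chi(j)=i\}\quad(i=1,2),
 \qquad
 W=\{v_j:\chi(j-1)\ne\chi(j)\},
\]
and assume that $|N_1|,|N_2|\ge r-1$.  At least one of $v_j,v_{j+1}$ lies in
$W$, so we may choose an $r$-set $e_j$ with
\begin{equation}\label{eq:construction}
 \{v_j,v_{j+1}\}\subseteq e_j\subseteq N_{\chi(j)}\cup\{v_j,v_{j+1}\}.
\end{equation}
Give $e_j$ the color $\chi(j)$.  Let $\mathcal H_\chi$ consist of
$e_0,\ldots,e_{n-1}$ together with all $r$-subsets of $N_1$, in color $1$,
and all $r$-subsets of $N_2$, in color $2$.

A vertex of $N_i$ lies only in hyperedges of color $i$.  A vertex $v_j\in W$
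lies only in $e_{j-1}$ and $e_j$, which have different colors.  If
$e_j=e_{j'}$ with $j\ne j'$, then the two share a vertex of $W$, so
$\chi(j)\ne\chi(j')$.  This is impossible, because $r\ge3$ makes $e_j$ meet
$N_{\chi(j)}$.  Hence $\mathcal H_\chi$ is simple, $r$-uniform and
Hamiltonian.

\begin{lemma}[Parity obstruction]\label{lem:parity}
Every Berge cycle in $\mathcal H_\chi$ omits an even number of vertices of
$W$.  No Berge cycle in $\mathcal H_\chi$ has length $n-1$.
\end{lemma}

\begin{proof}
Along a Berge cycle, the color changes exactly at the vertices of $W$.  Thus
every cycle uses an even number of them.  The Hamiltonian cycle shows that
$|W|$ is even, and the first assertion follows.  A cycle of length $n-1$
would therefore use all of $W$.  It would then use every hyperedge meeting
$W$, and there are $n$ of these.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
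Let $r\ge3$.  If $n=4r-4$ or $n\ge4r-2$, there is a simple Hamiltonian
$r$-uniform hypergraph on $n$ vertices with no Berge cycle of length $n-1$.
If $n\ge4r-1$, there is one with more than $n$ hyperedges.
\end{proposition}

\begin{proof}
For $0\le a_1,a_2\le k$, take a word with $k$ runs of each color, of which
exactly $a_i$ runs of color $i$ have length two.  Then $n=2k+a_1+a_2$ and
$|N_i|=a_i$.  The choices $a_1=a_2=r-1$ and $k\in\{r-1,r\}$ give $n=4r-4$
and $n=4r-2$.  The choices $a_1=r$, $a_2\in\{r-1,r\}$ and $k\ge r$ give
every $n\ge4r-1$, and here $N_1$ is an additional hyperedge.  Apply
Lemma~\ref{lem:parity}.
\end{proof}

The next statement shows how far Theorem~\ref{thm:bulk} could be improved.
Its first part is the standard ring of cliques.

\begin{proposition}[Missing lengths at smaller uniformity]
\label{prop:bulk-limits}
Let $r\ge3$.  In each of the following cases, some simple Hamiltonian
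$r$-uniform hypergraph on $n$ vertices has no Berge cycle of length $\ell$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n=kr$ with $k\ge r+3$, and $\ell=r+2$;
\item $n=2(r-1)h$ with $h\ge2$ even, and $\ell=n-h+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), arrange $k$ sets of size $r+1$ in a ring so that consecutive sets
share one vertex and other pairs are disjoint.  Take all their $r$-subsets
as hyperedges.  List one of the sets as $u_0,\ldots,u_r$, with the shared
vertices first and last, and cover $u_iu_{i+1}$ by the hyperedge omitting
$u_{i+2}$, indices modulo $r+1$.  These paths form a Hamiltonian cycle.  Any
Berge cycle either stays in one set or goes around the ring, so its length
is at most $r+1$ or at least $k$.

For (ii), let $\chi$ consist of $r-1$ copies of $(12)^{h/2}(21)^{h/2}$.
Then $|N_1|=|N_2|=r-1$, so $\mathcal H_\chi$ has exactly $n$ hyperedges.
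The vertices of $N_1\cup N_2$ cut the Hamiltonian cycle into segments of $h$
hyperedges.  A cycle of length $n-h+1$ omits $h-1$ hyperedges, so it retains
one in each segment.  Map each omitted $e_j$ to whichever of $v_j,v_{j+1}$
is nearer to a fixed retained hyperedge along its segment.  This is an
injection into the omitted vertices of $W$.  Hence all $h-1$ omitted
vertices lie in $W$, contrary to Lemma~\ref{lem:parity}.
\end{proof}

\section{Lengths below the top band}\label{sec:bulk}

Let $C,L,n,r$ be as in Theorem~\ref{thm:bulk}, and put
$\rho=\lceil n/r\rceil$.  We may assume that
\[
        n\ge L>10^6\rho^2.
\]
Let $G$ be the incidence graph on the $n$ points and the $L$ blocks of $C$.
Every block has degree at least $n/\rho$.

\begin{lemma}[Bounded shortening]\label{lem:shorten}
Let $G'$ be a subgraph of $G$ in which every block has degree at least
$n/(2\rho)$.  If a path $P$ in $G'$ has at least $17\rho$ blocks, then $G'$
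has a path $P'$ with the same ends and
\[
        \|P\|-68\rho\le\|P'\|<\|P\|.
\]
\end{lemma}

\begin{proof}
Put $q=17\rho$.  Let $I$ be a set of $q$ consecutive blocks of $P$, and let
$Q$ be the shortest subpath containing them.  If a point of $Q$ has three
neighbors in $I$, then $Q$ has a chord, which shortens $P$.  If a point
outside $P$ has three neighbors in $I$, then the first and last of them are
at distance at least $4$ on $Q$, and we shorten $P$ through that point.  In
both cases the length drops by less than $2q$.  We may thus assume that each
point on $Q$ or outside $P$ has at most two neighbors in $I$.

Divide the other points into at most $n/q+2$ sets, each consisting of at
most $q$ consecutive points of one component of $P-V(Q)$.  One of these sets
$J$ sends more than $2|I|+2|J|$ edges to $I$.  Indeed, otherwise the number
of edges at $I$ would be at most
\[
        2n+2q(n/q+2)\le8n<\frac{qn}{2\rho}.
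\]
For each vertex of $I\cup J$, mark the edges to its first and last neighbors
in the other set, in the order of $P$.  Some edge $ev$ with $e\in I$ and
$v\in J$ is unmarked.  Then $e$ lies strictly between two neighbors
$a,b\in I$ of $v$, and $v$ lies strictly between two neighbors $c,d\in J$ of
$e$.  The subpaths $aPb$ and $cPd$ are disjoint, and each has between $4$
and $2q$ edges.  Replacing them by $avb$ and $ced$ gives $P'$.
\end{proof}

A \emph{$T$-chain} consists of a path $x_0x_1\cdots x_T$, its \emph{spine},
and detours $x_{i-1}y_iz_ix_i$ for $1\le i\le T$, where all $3T+1$ vertices
are distinct.

\begin{lemma}[Chain insertion]\label{lem:chain}
Let $T=34\rho$.  Then $G$ has a $T$-chain and a cycle $Z$ with
$\|Z\|\ge2L-12800\rho^2$ that contains the spine and no other vertex of the
chain.
\end{lemma}

\begin{proof}
Put $k=400\rho$ and $M=8k\rho=3200\rho^2$.  Partition the vertices of $C$
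into $\lceil L/M\rceil$ arcs, each with at most $M$ points and at most $M$
blocks, so that one arc $A$ has exactly $M$ blocks.  Partition the points
outside $C$ into $\lceil(n-L)/M\rceil$ sets of size at most $M$.  There are
at most $n/M+2\le2n/M$ parts in all.  Hence the blocks of $A$ send at least
$M^2/(2\rho)$ edges to the points of some part $B$, possibly $B=A$.  These
edges form a graph of average degree at least $M/(2\rho)=4k$.  By
Theorem~\ref{thm:mader} it has a $k$-connected subgraph $H$, with at most
$M$ vertices on each side.

If $|U|\le k/2$, then $H-U$ is connected and has minimum degree at least
$k/2$.  This has two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any two vertices of $H-U$ are joined in $H-U$ by a path with at most
$64\rho$ vertices.  Indeed, in a bipartite graph no vertex has three
neighbors on a shortest path.  If such a path has $p$ vertices, then
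$pk/2\le4M$.
\item Every vertex of $H-U$ lies on a $4$-cycle of $H-U$.  Indeed, it starts
at least $(k/2)(k/2-1)>M$ paths with two edges, and two of these end at the
same vertex.
\end{enumerate}

Let $a$ and $b$ be the first and last vertices of $H$ on $A$.  If $B$ is an
arc different from $A$, let $c$ and $d$ be the first and last vertices of
$H$ on $B$, and use (a) to find a $c$--$d$ path $R$ in $H-\{a,b\}$ with at
most $64\rho$ vertices.  Otherwise let $R$ be empty.  Starting from $x_0=a$,
apply (b) $T$ times to build a $T$-chain in $H$ that avoids $R$ and $b$.
Then join $x_T$ to $b$ by a path $Q$ in $H$ that avoids $R$ and the rest of
the chain.  At each step at most $64\rho+3T+2\le k/2$ vertices are
forbidden, so all these choices are possible.

In $C$, replace $aAb$ by the spine followed by $Q$.  If $R$ is nonempty,
also replace $cBd$ by $R$.  Every vertex of $H$ on $C$ belongs to a replaced
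arc, so the result is a cycle $Z$ that avoids all $y_i$ and $z_i$.  At most
$4M=12800\rho^2$ edges were removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Take the chain and the cycle $Z$ from Lemma~\ref{lem:chain}.  Let $G'$ be
obtained from $G$ by deleting all vertices of the chain except $x_0$ and
$x_T$.  Its blocks have degree at least $n/\rho-102\rho\ge n/(2\rho)$.  Let
$P_0$ be the $x_0$--$x_T$ path in $Z$ other than the spine.  Repeated use of
Lemma~\ref{lem:shorten} gives $x_0$--$x_T$ paths $P_0,P_1,\ldots,P_s$ in
$G'$ with
\[
        0<\|P_{j-1}\|-\|P_j\|\le2T\quad(1\le j\le s),
        \qquad \|P_s\|\le34\rho.
\]
Closing $P_j$ through the chain, with $i$ detours, gives a cycle with
$\|P_j\|+T+2i$ edges for each $0\le i\le T$.  These numbers include every
even integer from $68\rho$ to $\|Z\|$.  We obtain all Berge lengths from
$34\rho$ to $L-6400\rho^2$.

For the shorter lengths, keep all blocks and the $L$ points of largest
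degree.  This subgraph has $2L$ vertices and at least
$L^2/\rho>1000L^{3/2}>200(2L)^{3/2}$ edges.  Theorem~\ref{thm:BS} supplies
all Berge lengths from $2$ to $2\sqrt{2L}$, and $2\sqrt{2L}>34\rho$.
\end{proof}

\section{Faithful closure}\label{sec:closure}

We prove Theorem~\ref{thm:top} by studying an infinite sequence of
counterexamples.  The following setup is in force in
Sections~\ref{sec:closure}--\ref{sec:top}.

\begin{setup}[A missing length in the top band]\label{setup:top}
An integer $t\ge1$ is fixed.  For each $n$ in an infinite set we are given
an integer $r\ge n/4$ and a bipartite graph $G$ containing a cycle
\[
        C=v_0e_0v_1e_1\cdots v_{n-1}e_{n-1}v_0.
\]
The set of points is $V=\{v_0,\ldots,v_{n-1}\}$.  The blocks are the members
of $\B=\{e_0,\ldots,e_{n-1}\}$ and possibly one more block $f$.  Every block
has degree at least $r$, and no cycle of $G$ has exactly $n-t$ points.
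\end{setup}

All graphs and sets below depend on $n$, and assertions about them are meant
for all sufficiently large $n$ in the sequence.  Implied constants do not
depend on $n$.  The symbol $\sim$ always denotes adjacency in $G$.  The two
neighbors of a vertex on $C$ are its \emph{$C$-neighbors}.  For
$X\subseteq V$, let $\partial X\subseteq\B$ be the set of $C$-neighbors of
points of $X$.

The \emph{defect} of a graph $F$ on our points and blocks is the number of
edges of $C$ missing from $F$.  If $F$ is $2$-regular and all its edges join
points to blocks, then it has at most $2n$ edges.  In that case the number
of its edges outside $C$ is at most its defect.

\begin{definition}[Faithful graphs]\label{def:faithful}
Let $\Gamma$ be obtained from $G$ by adding edges between $\B$ and $V$.  We
call $\Gamma$ \emph{faithful} if, for every fixed $k$ and all sufficiently
large $n$, each cycle of $\Gamma$ with defect at most $k$ has the same
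vertex set as some cycle of $G$.
\end{definition}

The graph $G$ itself is faithful.  We enlarge faithful graphs by the
following criterion.

\begin{lemma}[Edge elimination]\label{lem:eliminate}
Let $\Gamma$ be faithful, and let $\Gamma'$ be obtained from it by adding
edges between $\B$ and $V$.  Suppose that there is a constant $c$ such that
the following holds for every fixed $k$ and all large $n$.  Whenever $Z$ is
a cycle of $\Gamma'$ with defect at most $k$ and $ev$ is an edge of $Z$
outside $\Gamma$, the graph $(Z-ev)\cup\Gamma$ has a cycle with vertex set
$V(Z)$ and defect at most $k+c$.  Then $\Gamma'$ is faithful.
\end{lemma}

\begin{proof}
A cycle with defect at most $k$ has at most $k$ edges outside $\Gamma$.
Each use of the hypothesis reduces their number.  After at most $k$ steps we
reach a cycle of $\Gamma$ with the same vertex set and defect at most
$k+ck$.
\end{proof}

A \emph{shortcut} is an edge whose ends are at distance $3$ on $C$.

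\begin{lemma}[Few shortcuts]\label{lem:shortcuts}
A faithful graph has at most $7(t-1)$ shortcuts.
\end{lemma}

\begin{proof}
Each shortcut spans an arc of $C$ with four vertices, and this arc meets at
most six other such arcs.  Among more than $7(t-1)$ shortcuts we could
therefore find $t$ with disjoint arcs.  Using them in place of their arcs
gives a cycle with $n-t$ points and defect $3t$, a contradiction.
\end{proof}

We refer to the $2n$ edges of $C$ as \emph{ports}.  A port $p$ has a point
$x(p)$ and a block $b(p)$.  Write $p\to q$ if $b(p)\sim x(q)$.  An
\emph{$m$-circuit} is a sequence $(p_1,\ldots,p_m)$ of ports, not
necessarily distinct, with
\[
        p_1\to p_2\to\cdots\to p_m\to p_1.
\]
It \emph{serves} a pair $(e,v)\in\B\times V$ if $e\sim x(p_i)$ and
$b(p_j)\sim v$ for some $i,j$.

\begin{lemma}[Circuit closure]\label{lem:circuit}
Fix $\beta>0$ and $m_0\ge2$, and let $\Gamma$ be faithful.  Add to $\Gamma$
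any set of edges $ev$ such that, for each of them, $(e,v)$ is served by at
least $\beta n^m$ $m$-circuits for some $2\le m\le m_0$.  Then the resulting
graph is faithful.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:eliminate}.  Let $Z$ be a cycle
of bounded defect through a new edge $ev$, and let $m$ be the corresponding
circuit length.  Put $\zeta=\beta/(m_0^22^{m_0})$.  Delete from $C$ the
edges missing from $Z$, the edges at $e$ or $v$, and $O(1)$ further edges,
so that what remains is a union of $O(1)$ vertex-disjoint arcs with at most
$\zeta n$ edges each.  Only $O(n^{m-1})$ sequences of $m$ ports contain a
deleted edge.  At most $\binom m2\zeta n(2n)^{m-1}\le\beta n^m/4$ have two
terms in the same arc.  Discard the circuits of these two kinds.

Every port has one of the two types $v_ae_a$ and $e_av_{a+1}$.  By the
pigeonhole principle, $\Omega(n^m)$ of the remaining circuits serving
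$(e,v)$ agree in the indices $i,j$ and, for each $h$, in the type of $p_h$
and the arc $A_h$ containing it.  The arcs $A_1,\ldots,A_m$ are disjoint
subpaths of $Z$ that avoid $e$ and $v$.  Theorem~\ref{thm:erdos} gives sets
$Y_h$, each consisting of $m+1$ ports of one type in $A_h$, such that, with
indices modulo $m$,
\begin{equation}\label{eq:blowup}
\begin{gathered}
 b(p)\sim x(q)\quad(p\in Y_h,\ q\in Y_{h+1}),\\
 e\sim x(p)\quad(p\in Y_i),\qquad b(p)\sim v\quad(p\in Y_j).
\end{gathered}
\end{equation}

Let $K=\{i,i+1,\ldots,j\}$ be the cyclic interval from $i$ to $j$, with
$K=\{i\}$ if $i=j$.  Put $s_h=m$ for $h\in K$ and $s_h=m-1$ otherwise.
Direct $A_h$ so that the ports of $Y_h$ run from block to point, and delete
$s_h+1$ of these ports.  Let $c_h$ be the block of the first deleted port
and $d_h$ the point of the last.  The interior of $c_hA_hd_h$ falls into
$s_h$ paths, which we call the \emph{pieces} of $A_h$.  Each piece starts at
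the point of a port in $Y_h$ and ends at the block of another.

By \eqref{eq:blowup}, we can join $c_h$ to $d_h$ by a path in $G$ that runs
through one piece of each of $A_{h+1},A_{h+2},\ldots,A_{h-1}$ in turn.  We
can also join $e$ to $v$ through one piece of each of
$A_i,A_{i+1},\ldots,A_j$.  Together these $m+1$ paths need exactly $s_h$
pieces of $A_h$, so we may choose them to use every piece exactly once.
Substitute them in $Z$ for the $m$ subpaths $c_hA_hd_h$ and the edge $ev$.
Each subpath is replaced by one with the same ends, so the result is a
single cycle on $V(Z)$.  Its defect exceeds that of $Z$ by at most
$m_0(m_0+1)$.
\end{proof}

\section{Extraction of two hubs}\label{sec:hubs}

Put $\eta=10^{-6}$.  This section proves the following structure theorem.
We call the sets $N_1$ and $N_2$ in it \emph{hubs}.

\begin{theorem}[Two-hub structure]\label{thm:hubs}
There are a faithful graph $\Gamma$, a partition $\B=S_1\sqcup S_2$, and
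sets $N_1,N_2\subseteq V$ such that, for $i=1,2$,
\[
        |N_i|\ge(1/4-350\eta)n,
        \qquad \partial N_i\subseteq S_i,
\]
and $\Gamma$ contains all edges between $S_i$ and $N_i$.
\end{theorem}

\subsection{The first hub}

\begin{lemma}[Existence of a hub]\label{lem:first-hub}
There is a set $N_1\subseteq V$ with $|N_1|\ge(1/4-28\eta)n$ such that the
graph $\Gamma_1$ obtained from $G$ by adding all edges between
$\partial N_1$ and $N_1$ is faithful.
\end{lemma}

\begin{proof}
Define a digraph on $V$, with loops, by directing an edge from $u$ to $w$
when some $C$-neighbor of $u$ is adjacent to $w$ in $G$.  All outdegrees are
at least $n/4$.  Let $a(X,Y)$ count the directed edges from $X$ to $Y$.
Among all $R\subseteq V$ with $|R|\ge n/8$, choose one that minimizes
\[
        a(R,V\setminus R)+\eta n|R|.
\]
Comparison with $V$ gives $a(R,V\setminus R)\le\eta n^2$.  For
$A\subseteq R$ we have
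$a(A,V\setminus A)\le a(A,R\setminus A)+a(R,V\setminus R)$, so comparison
with $A$ gives
\begin{equation}\label{eq:expansion}
        a(A,R\setminus A)\ge\eta n|R\setminus A|
        \qquad(A\subseteq R,\ |A|\ge n/8).
\end{equation}

Let $R_1$ be the set of points of $R$ with at most $n/8$ outneighbors
outside $R$.  Then $|R\setminus R_1|\le8\eta n$ and $|R_1|\ge n/10$.  Each
block of $\partial R_1$ has at least $n/8$ neighbors in $R$, and hence at
least $n/10$ in $R_1$.  Let $R_2$ be the set of points of $R$ with at least
$\eta n$ inneighbors in $R_1$.  From
\[
        |R_1|\,n/4\le a(R_1,V)\le|R_1||R_2|+2\eta n^2
\]
we get $|R_2|\ge(1/4-20\eta)n$.  Thus $N_1:=R_1\cap R_2$ has the required
size.  Also $|R|-1\ge n/8$, so \eqref{eq:expansion} shows that every point
of $R$ has at least $\eta n$ inneighbors in $R$.

We claim that there is an absolute constant $l_0$ with the following
property.  If $p,q$ are ports with $x(p)\in R_1$ and $x(q)\in R$, then for
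some $0\le l\le l_0$ there are $\Omega(n^l)$ sequences
\begin{equation}\label{eq:walks}
        p\to p_1\to\cdots\to p_l\to q,
\end{equation}
with an absolute implied constant.  Let $A_0$ be the set of neighbors of
$b(p)$ in $R$, so that $|A_0|\ge n/8$.  Obtain $A_{i+1}$ from $A_i$ by
adding all points of $R$ with at least $\eta n/2$ inneighbors in $A_i$.  By
\eqref{eq:expansion},
\[
 \eta n|R\setminus A_i|
 \le n|A_{i+1}\setminus A_i|+\frac{\eta n}2|R\setminus A_i|,
\]
and so $|R\setminus A_{i+1}|\le(1-\eta/2)|R\setminus A_i|$.  After a bounded
number of steps $|R\setminus A_i|\le\eta n/2$, and the indegree bound then
gives $A_{i+1}=R$.

It remains to check, by induction on $i$, that if $x(q)\in A_i$ then there
are $\Omega(n^l)$ sequences \eqref{eq:walks} for some $l\le i$.  For $i=0$
take $l=0$.  If $x(q)\in A_{i+1}\setminus A_i$, there are at least
$\eta n/2$ ports $q'$ with $x(q')\in A_i$ and $q'\to q$.  At least a
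$1/(i+1)$ fraction of them have the same value of $l$, and extending their
sequences gives $\Omega(n^{l+1})$ sequences for $q$.  This proves the claim.

Now let $e\in\partial N_1$ and $v\in N_1$.  There are at least $n/10$ ports
$p$ with $x(p)\in R_1$ and $e\sim x(p)$.  There are at least $\eta n$ ports
$q$ with $x(q)\in R_1$ and $b(q)\sim v$.  For each such pair apply the claim
from $p$ to $q$ and from $q$ to $p$.  The two resulting values $l,l'$ are
the same for $\Omega(n^2)$ pairs.  Hence $(e,v)$ is served by $\Omega(n^m)$
$m$-circuits, where $m=l+l'+2\le2l_0+2$.  Lemma~\ref{lem:circuit} applies.
\end{proof}

\subsection{Rotations toward the first hub}

Put
\[
        \widehat N=\bigcup_{v_j\in N_1}\{v_{j-1},v_j,v_{j+1}\},
        \qquad X=V\setminus\widehat N.
\]
Let $S_1$ consist of $\partial N_1$ and all blocks of $\B$ that are adjacent
in $G$ to at least $\eta n$ points of $\widehat N$.  Put
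$S_2=\B\setminus S_1$.

In the next two proofs we eliminate an edge $ev$, with $v\in N_1$, from a
cycle $Z$ of bounded defect.  We then write $P$ for the path $Z-ev$,
directed from $v$ to $e$.  A point is \emph{clean} if the six-edge arc of
$C$ centered at it is a subpath of $P$.  All but $O(1)$ points are clean.

\begin{lemma}[Enlarging the first class]\label{lem:enlarge}
The graph $\Gamma_2$ obtained from $\Gamma_1$ by adding all edges between
$S_1$ and $N_1$ is faithful.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:eliminate}.  For a new edge $ev$, the block $e$ is
adjacent in $G$ to $\Omega(n)$ clean points of $\widehat N$.  Let $w$ be the
first of them on $P$ and $w'$ the last.  Every point of $\widehat N$ has a
$C$-neighbor in $\partial N_1$.  If $w^+\in\partial N_1$, use the cycle
\begin{equation}\label{eq:rotation}
        vPw,\ ePw^+,\ v.
\end{equation}
Otherwise $w^-\in\partial N_1$.  Choose $u\in N_1$ at distance at most $2$
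from $w'$ on $C$.  Since $w'$ is clean and far from $w$ on $P$, the point
$u$ follows $w$ on $P$ and $u^-\in\partial N_1$.  Use the cycle
\[
        vPw^-,\ uPe,\ wPu^-,\ v.
\]
In each case the connecting edges lie in $\Gamma_1$ and at most two edges of
$P$ are lost.
\end{proof}

\begin{lemma}[The second class]\label{lem:second-class}
We have $|X|\ge(1/4-\eta)n$, and each block of $S_2$ is adjacent in $G$ to
all but at most $86\eta n$ points of $X$.  Fewer than $173\eta n$ points of
$X$ have a $C$-neighbor in $S_1$.
\end{lemma}

\begin{proof}
If $v_j\in N_1$ and $e_{j+1}\in S_1$, then $v_je_{j+1}$ is a shortcut of
$\Gamma_2$.  By Lemma~\ref{lem:shortcuts}, all but $O(1)$ points
$v_j\in N_1$ therefore satisfy $e_{j+1}\in S_2$, and for these
$v_{j+1},v_{j+2}\notin N_1$.  It follows that $S_2\ne\varnothing$ and
$|\widehat N|\ge3|N_1|-O(1)$.  Thus $|X|\le(1/4+85\eta)n$.  Every block of
$S_2$ has at least $(1/4-\eta)n$ neighbors in $X$, which proves the first
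two assertions.

Let $X'$ be the set of points of $X$ with a $C$-neighbor in $S_1$.  Suppose
that $|X'|\ge173\eta n$ for infinitely many $n$, and restrict to these $n$.
We show that $\Gamma_2$ stays faithful when all edges between $S_2$ and
$N_1$ are added.  The enlarged graph has at least $|N_1|$ shortcuts, so this
contradicts Lemma~\ref{lem:shortcuts}.

To eliminate a new edge $ev$, let $Y$ be the set of clean points $w\in X'$
with $e\sim w$.  Then $|Y|\ge87\eta n-O(1)$.  If $w^+\in S_1$ for some
$w\in Y$, use \eqref{eq:rotation}.  Otherwise every $w\in Y$ has
$w^+\in S_2$ and $w^-\in S_1$.  Let $w$ be the first point of $Y$ on $P$.
The block $w^+$ misses at most $86\eta n$ points of $X$, so $w^+\sim y$ for
some $y\in Y\setminus\{w\}$.  Use the cycle
\[
        vPw,\ ePy,\ w^+Py^-,\ v.
\]
The connecting edges lie in $\Gamma_2$ and at most two edges of $P$ are
lost, so Lemma~\ref{lem:eliminate} applies.
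\end{proof}

\subsection{The second hub}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Let $X''$ be the set of points of $X$ with both $C$-neighbors in $S_2$.  By
Lemma~\ref{lem:second-class}, $|X''|\ge(1/4-174\eta)n\ge n/5$.  Let $\Pi$ be
the set of ports whose point lies in $X''$.  Define $N_2$ to be the set of
$v\in X''$ such that $b(q)\sim v$ for at least half of all $q\in\Pi$.  Each
of these blocks $b(q)$ misses at most $86\eta n$ points of $X''$.  Double
counting gives $|X''\setminus N_2|\le172\eta n$, so
$|N_2|\ge(1/4-346\eta)n$.  Clearly $\partial N_2\subseteq S_2$.

Fix $e\in S_2$ and $v\in N_2$, and choose $p,q\in\Pi$ independently and
uniformly.  Each of the relations
\[
        e\sim x(p),\qquad b(p)\sim x(q),\qquad b(q)\sim x(p)
\]
fails with probability at most $430\eta$, and $b(q)\sim v$ fails with
probability at most $1/2$.  Hence $(e,v)$ is served by at least $|\Pi|^2/4$
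$2$-circuits.  By Lemma~\ref{lem:circuit}, adding all edges between $S_2$
and $N_2$ to $\Gamma_2$ gives a faithful graph $\Gamma$.
\end{proof}

\section{Lengths in the top band}\label{sec:top}

Fix $\Gamma,S_i,N_i$ as in Theorem~\ref{thm:hubs}, and give the blocks of
$S_i$ the color $i$.  An edge between $S_i$ and $N_i$ is a \emph{hub edge}
of color $i$.  A \emph{window} is an arc $v_je_j\cdots e_{j+5}v_{j+6}$ of
$C$ with
\[
        v_j,v_{j+4}\in N_1,\qquad v_{j+2},v_{j+6}\in N_2.
\]
Its six blocks have colors $1,2,2,1,1,2$.

\subsection{Omitting at least two points}

\begin{lemma}[Supply of windows]\label{lem:windows}
All but at most $n/700$ blocks of $\B$ lie in $\partial(N_1\cup N_2)$, and
there are at least $n/5$ windows.
\end{lemma}

\begin{proof}
The hubs are disjoint, since $\partial N_i\subseteq S_i$.  By
Lemma~\ref{lem:shortcuts}, all but $O(1)$ points $v_j\in N_i$ satisfy
$e_{j+1}\in S_{3-i}$.  For such a point, $v_{j+1}$ has $C$-neighbors of both
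colors and lies in neither hub.  Hence
\[
 |\partial(N_1\cup N_2)|\ge2|N_1|+2|N_2|-O(1)\ge n-n/700.
\]
If moreover $e_{j+1}\in\partial(N_1\cup N_2)$, then $v_{j+2}\in N_{3-i}$.
So the implication $v_j\in N_i\Rightarrow v_{j+2}\in N_{3-i}$ fails for at
most $n/700+O(1)$ indices $j$.  At least $|N_1|-3n/700-O(1)\ge n/5$ points
of $N_1$ therefore start a window.
\end{proof}

\begin{proposition}[Only one length can be missing]\label{prop:t-one}
In Setup~\ref{setup:top} we have $t=1$.
\end{proposition}

\begin{proof}
Label a window as $v_0e_0\cdots e_5v_6$.  The graph $\Gamma$ contains the
paths
\[
        v_0e_0v_4e_4v_5e_5v_2e_1v_6
        \qquad\text{and}\qquad
        v_0e_3v_4e_4v_5e_5v_6.
\]
They have the same ends as the window and omit two and three of its points,
respectively.  Every $t\ge2$ is a sum of twos and threes.  Making the
corresponding replacements in disjoint windows gives a cycle of $\Gamma$
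with $n-t$ points and bounded defect.  This is impossible, as $\Gamma$ is
faithful.
\end{proof}

\subsection{Omitting one point}

From now on $t=1$, so $\Gamma$ has no shortcuts at all.  A \emph{link} is an
arc $u_1b_1wb_2u_2$ of $C$, read in either direction, with $u_1\in N_1$ and
$u_2\in N_2$.  Then $b_iu_i$ is a hub edge of color $i$.  Each window begins
with a link, so there are links at distance more than $10$ on $C$ from any
$O(1)$ given vertices.  We call such a link \emph{remote} from those
vertices.

\begin{lemma}[Merging through the hubs]\label{lem:merge}
If $F$ is a $2$-regular subgraph of $\Gamma$ with $n-1$ points and bounded
defect, then some component of $F$ has no hub edge.
\end{lemma}

\begin{proof}
Suppose that every component has a hub edge.  Each component also has an
edge outside $C$, so there are $O(1)$ components.  Some link is contained in
$F$, and so some component $Z$ has hub edges of both colors.  Given another
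component, take a hub edge $e'v'$ in it and a hub edge $ev$ of the same
color in $Z$.  Replacing these by $ev'$ and $e'v$ merges the two cycles into
one, which again has hub edges of both colors.  Repeating this gives a cycle
of $\Gamma$ with $n-1$ points and bounded defect, a contradiction.
\end{proof}

Below, runs are those of the cyclic word formed by the colors of
$e_0,\ldots,e_{n-1}$.  The next lemma turns the approximate structure into
an exact count.

\begin{lemma}[Runs of length two]\label{lem:runs}
Each color has at least $r-1$ runs of length exactly two.
\end{lemma}

\begin{proof}
The definition of a link and Lemma~\ref{lem:merge} are symmetric in the
colors, so we treat color $1$.  Fix a link $u_1b_1wb_2u_2$.  We show that
every point $x\ne w$ with $x\sim b_1$ lies between the two blocks of a run
of color $1$ and length two.  There are at least $r-1$ such points, so this
suffices.

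For $x=u_1$ the assertion holds because $\partial N_1\subseteq S_1$ and
$\Gamma$ has no shortcuts.  Let $x\notin\{u_1,w\}$, so that $b_1x$ is not an
edge of $C$.  If the assertion fails for $x$, one of two cases occurs.

\emph{Case 1: $x$ has a $C$-neighbor $g$ of color $2$.}  Take a link
$u_1'b_1'w'b_2'u_2'$ remote from $x$ and $b_1$.  Form $F$ from $C$ by
deleting the vertices $w',b_2'$ and the edges $b_1u_1,gx$, and adding the
edges
\[
        b_1x,\qquad gu_2',\qquad b_1'u_1.
\]

\emph{Case 2: $C$ has an arc $xgyh$ in which both blocks $g,h$ have color
$1$.}  Here $g\ne b_1$ because $b_1x$ is not in $C$, and $h\ne b_1$ because
$b_1x$ is not a shortcut.  Hence $y\ne u_1$.  Also $hu_1$ is not an edge of
$C$, since otherwise $gu_1$ would be a shortcut of $\Gamma$.  Form $F$ from
$C$ by deleting the vertices $g,y$ and the edge $b_1u_1$, and adding the
edges
\[
        b_1x,\qquad hu_1.
\]

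In both cases $F$ is a $2$-regular subgraph of $\Gamma$ with $n-1$ points,
and every added edge other than $b_1x$ is a hub edge.  A component without
hub edges must therefore consist of $b_1x$ and an arc of $C$ from $b_1$ to
$x$.  This arc avoids the deleted edge $b_1u_1$, and $x\ne w$, so it begins
with $b_1wb_2u_2$.  But $b_2u_2$ is a hub edge.  This contradicts
Lemma~\ref{lem:merge}.
\end{proof}

Let $I_i$ be the set of points whose two $C$-neighbors both have color $i$.

\begin{lemma}[Position of an extra block]\label{lem:extra}
If the block $f$ is present, then its neighborhood is contained in $I_1$ or
in $I_2$.
\end{lemma}

\begin{proof}
Otherwise $f$ has neighbors $x_1,x_2$, possibly equal, such that $x_i$ has a
$C$-neighbor $g_i$ of color $i$.  At most $n/5+2<r$ points are joined to
$x_1$ or $x_2$ by an arc of $C$ with at most $n/20$ blocks.  Choose a
neighbor $z$ of $f$ that is not one of them.  If $z$ has a $C$-neighbor of
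color $i$, we can use $z$ in place of $x_i$.  We may therefore assume that
both arcs of $C$ between $x_1$ and $x_2$ have more than $n/20$ blocks.  By
Lemma~\ref{lem:windows}, each of these arcs contains a hub edge.

Take a link $u_1b_1wb_2u_2$ remote from $x_1$ and $x_2$.  Form $F$ from $C$
by deleting the vertices $b_1,w,b_2$ and the edges $g_1x_1,g_2x_2$, and
adding the path $x_1fx_2$ and the hub edges $g_1u_1,g_2u_2$.  Then $F$ is
$2$-regular and has $n-1$ points.  A component containing neither $g_1u_1$
nor $g_2u_2$ consists of $x_1fx_2$ and an arc of $C$ between $x_1$ and
$x_2$.  Thus every component has a hub edge, contrary to
Lemma~\ref{lem:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
If one of the three parts fails for infinitely many $n$, the incidence
graphs of the counterexamples satisfy Setup~\ref{setup:top}.  For part~(i)
this contradicts Proposition~\ref{prop:t-one}.

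For the other two parts the setup holds with $t=1$.  The two colors have the
same number $k$ of runs, and exactly $2k$ points lie between blocks of
different colors.  Hence
\begin{equation}\label{eq:count}
        n=2k+|I_1|+|I_2|.
\end{equation}
By Lemma~\ref{lem:runs}, each of $k,|I_1|,|I_2|$ is at least $r-1$.  If
$k=r-1$, then all runs have length two, so $|I_1|=|I_2|=r-1$ and $n=4r-4$.
If $k\ge r$, then \eqref{eq:count} gives $n\ge4r-2$.  This proves part~(ii).

If $f$ is present, Lemma~\ref{lem:extra} shows that $|I_1|\ge r$ or
$|I_2|\ge r$.  This excludes $k=r-1$, and \eqref{eq:count} gives
$n\ge4r-1$.  This proves part~(iii).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts $r\ge n/4$, so Theorem~\ref{thm:bulk} gives all lengths from
$2$ to $n-16\cdot10^6$ within $E(C)$.  Choose $r_0$ so large that
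Theorem~\ref{thm:top} applies to every $2\le t<16\cdot10^6$ whenever
$n\ge r_0$.  Its first part gives the remaining lengths up to $n-2$, its
other two parts give $n-1$, and $C$ has length $n$.  The counterexamples for
all other $n$ come from Proposition~\ref{prop:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bipartite}]
Regard the neighborhoods of the vertices on the given side as hyperedges,
and let $r$ be their least size.  The inequality $r>n/4+1$ is equivalent to
$n\le4r-5$, so Theorem~\ref{thm:main}(i) applies.  The last assertion is the
case $n=4r-4$ of Proposition~\ref{prop:sharp}.
\end{proof}

\section{Concluding remarks}

Two scales govern the cycle lengths of a Hamiltonian $r$-uniform hypergraph.
Once $r/\sqrt n\to\infty$, all lengths up to $(1-o(1))n$ are present.  The
last length, $n-1$, is forced only at $r=n/4+O(1)$.  Between these scales,
Theorem~\ref{thm:bulk} confines the missing lengths to a band of width
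$O((n/r)^2)$ below $n$, while Proposition~\ref{prop:bulk-limits}(ii) shows
that width of order $n/r$ is necessary.  We do not know the correct order.

The constant $r_0$ produced by our argument is very large, so the small even
orders left open in~\cite{Shin} are not settled here.  Some lower bound on
$r$ is needed in Theorem~\ref{thm:main}.  The translates of $\{0,1,3\}$ in
$\Z_7$ and of $\{0,1,3,9\}$ in $\Z_{13}$ form Hamiltonian hypergraphs with
$n=4r-5$ and $n=4r-3$, respectively.  Both are projective planes, and so
neither has a Berge cycle of length $2$.  It would be interesting to find
the least admissible $r_0$.

\end{document}
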